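# Information and Optimal Inference for Iteration Stable Random Tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary iteration stable (STIT) tessellation of $\mathbb R^d$ is observed once, in a window $RW$, without the birth times of its facets. We determine the limit of this statistical experiment as $R\to\infty$, for every $d\ge2$ and every directional distribution. In the plane the experiment is locally asymptotically normal in the intensity at rate $R/\sqrt{\log R}$, so no estimator can remove the logarithm in the known central limit theorems. For $d\ge3$ the optimal rate is $R$, the limit experiment is not Gaussian, and no estimator has a normal limit at this rate. In contrast, an explicit estimator recovers the directional distribution at the optimal rate $R^{d/2}$. We also construct an asymptotically optimal estimator of the intensity which does not require the directional distribution to be known. In the isotropic planar case it is strictly better than the estimators based on edge length or vertex count.

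## 1 Introduction

The STIT tessellations of Nagel and Weiß [12] are among the few random tessellations that admit exact calculations. They serve as reference models for crack patterns [9] and underlie a class of random forests [14]. The law of a STIT tessellation is specified by an intensity $t$ and a directional distribution $\varrho$. Fitting the model means recovering these from one picture in a bounded window.

Schreiber and Thäle [17] showed that in a planar window $RW$ the edge and vertex counts have variance of order $R^2\log R$. They proved a central limit theorem and proposed it as a basis for statistical inference. In [19] they found that for $d\ge3$ the surface area fluctuates at order $R^{d-1}$, and they proved non-normality of its limit for axis-parallel splits of a cube. Variance bounds for general additive functionals are given in [11]. Likelihood methods have been developed for the different class of Gibbsian T-tessellations [1].

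The STIT results just mentioned concern particular statistics. They leave open whether the slow rates and non-normal limits come from those statistics or from the model itself. The window contains about $R^d$ cells, and recorded birth times would give Fisher information of order $R^d$. To our knowledge, neither lower bounds nor optimal estimators have been available when only the picture is seen. This paper provides both. The two parameters turn out to behave differently:

| | intensity, $d=2$ | intensity, $d\ge3$ | directional distribution |
|---|---|---|---|
| optimal order of the error | $\sqrt{\log R}/R$ | $1/R$ | $R^{-d/2}$ |
| limit experiment | Gaussian | not Gaussian | Gaussian |

The usual estimator of $\varrho$, the rose of directions of the facets, has error of order $\sqrt{\log R}/R$ for $d=2$ and $1/R$ for $d\ge3$, see [19]. It is therefore not even rate optimal.

The main difficulty is that the likelihood is an integral over a growing number of hidden, mutually constrained birth times. We reveal the tessellation at a geometric sequence of times and prove, by subadditivity over its own cells, that this adds asymptotically no information. Several ingredients have classical origins. Averaging scores over successive stages is the argument behind Stam's inequality [20]. Passing from an augmented experiment to a partially observed one follows Le Cam and Yang [8] and Gloter and Gobet [2]. The use of Pitman estimators in non-regular problems follows [5]. Our estimator of $\varrho$ is related to biased sampling [22] and to spectral ranking [13].

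Section 2 collects the tools and derives the likelihood. Section 3 determines the asymptotics of the Fisher information, first in general and then in the isotropic plane. The limit experiments are found in Section 4 and the estimators are constructed in Section 5. We use [4, 16] for stochastic geometry and [21] for asymptotic statistics.

## 2 Background Material

### 2.1 Iteration Stable Random Tessellations

Let $d\ge2$ and let $\mathbb U$ be the space of unit vectors modulo sign. Fix a probability measure $\varrho$ on $\mathbb U$ whose support spans $\mathbb R^d$. Functions $g,h$ on $\mathbb U$ are always bounded and Borel. We write $\varrho(h)=\int h\,d\varrho$, and $\|h\|$ is the $L^2(\varrho)$ norm. Let $\Lambda$ be the image of $dr\,\varrho(du)$ under $(r,u)\mapsto u^\perp+ru$.

For a compact convex set $c$, denote by $|c|$ its volume, by $D(c)$ its diameter, by $b_c(u)$ its width in direction $u$, and by $[c]$ the set of hyperplanes hitting it. Length is denoted by $\ell$. Then
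$$\lambda(c):=\Lambda([c])=\varrho(b_c),\qquad D(c)/C\le\lambda(c)\le D(c).\tag{1}$$
A *window* $W$ is a compact convex set with interior points. Constants $C$ may depend on $d$, $\varrho$ and $W$.

The Mecke–Nagel–Weiß (MNW) construction starts from the single cell $W$. Each current cell $c$ is split along $H\in[c]$ at rate $\Lambda(dH)$. The set $f=c\cap H$ is a *maximal facet*, with normal $u_f$ and birth time $s_f$. The union $Y(t,W)$ of the maximal facets born by time $t$ is called the *picture*, and its law is $P_{t,\varrho}$. Sums over $c\in Y(t,W)$ run over its cells. We need the following properties [7, 10, 12, 18].

1. The process in $W$, restricted to a smaller window, is the process in that window. The resulting whole-space tessellation $Y(t)$ is stationary and mixing, and has surface intensity $t$.
2. Given the past, the process continues as independent copies of the construction in the current cells. Moreover $rY(t,W)\overset{D}{=}Y(t/r,rW)$, jointly in $t$.
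3. The cell containing a given point has the same law as in the Poisson hyperplane tessellation with intensity measure $t\Lambda$. Hence sums over cells have the same expectation in both models.

By property 2, observing $Y(t,RW)$ is equivalent to observing $Y(T,W)$ with $T=tR$. **We keep $W$ fixed and let $T\to\infty$.** An error $\delta$ in $T$ corresponds to an error $\delta/R$ in $t$.

A face is *inner* if it meets the interior of $W$. Let $N(c)$ be the number of inner facets of a cell $c$. Let $\gamma$ be the intensity measure per unit volume of the cells of $Y(1)$, taken modulo translations. It is finite, $\int|c|\,d\gamma=1$, and $D$ and $N$ have all moments under $\gamma$, by property 3 and [4]. Scaling therefore gives, for $p,j\ge0$,
$$\mathbb E\sum_{c\in Y(s,W)}(1+N(c))^pD(c)^j\le C(1+s)^{d-j}.\tag{2}$$
If $F$ is translation invariant and $|F|\le C(1+N+D)^p$, the ergodic theorem gives
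$$r^{-d}\sum_{c\in Y(1,rW)}F(c)\longrightarrow|W|\int F\,d\gamma\quad\text{in }L^1.\tag{3}$$
Cells meeting the boundary contribute $O(r^{d-1})$ to the expected sum of $|F|$. Thus $F$ may be modified on them, subject to the same bound.

### 2.2 Martingales and Scores in the MNW Construction

As in [17], we compensate sums over splits. If the split of $c$ along $H$ at time $s$ contributes $\Gamma(s,c,H)$, then the sum of the contributions minus $\int_0^t\sum_c\int_{[c]}\Gamma\,d\Lambda\,ds$ is a martingale, under the obvious integrability condition. Its predictable variation is $\int_0^t\sum_c\int_{[c]}\Gamma^2d\Lambda\,ds$. When $\Gamma=q(s,u)$ is a bounded function of time and normal, we call this martingale $M_t(q)$.

Multiplying all rates by $1+\varepsilon q$ changes the law of the history by the density
$$\prod_f\big(1+\varepsilon q(s_f,u_f)\big)\exp\Big(-\varepsilon\int_0^t\sum_c\int_{[c]}q\,d\Lambda\,ds\Big).$$
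The number of splits is dominated by a Yule process and so has an exponential moment. Hence this density is differentiable in $L^2$ at $\varepsilon=0$, with derivative $M_t(q)$. The density of the picture is its conditional expectation.

For the construction in a window $c$, define the scores and informations
$$\xi_{c,t}(h)=\mathbb E[M_t(h)\mid Y(t,c)],\qquad\sigma_{c,t}=\xi_{c,t}(1)/t,$$
$$I(c,t;h)=\mathbb E\,\xi_{c,t}(h)^2,\qquad J(c,t)=\mathbb E\,\sigma_{c,t}^2.$$
Thus $\xi_{c,t}(h)$ is the score for replacing $\varrho$ by $(1+\varepsilon h)\varrho$, and $\sigma_{c,t}$ is the score for $t$. The Cramér–Rao inequality holds for every square-integrable function of the picture.

If $v(s)$ is bounded and $\int_0^tv\,ds=1$, the choice $q=v$ is a time change producing $Y(t+\varepsilon,c)$. Hence
$$\sigma_{c,t}=\mathbb E[M_t(v)\mid Y(t,c)]\quad\text{for every such }v.\tag{4}$$

A hyperplane meets at most $(1+n)^{d-1}$ cells of an arrangement of $n$ hyperplanes. By property 3, $\mathbb E\sum_{c'\in Y(s,c)}b_{c'}(u)\le CD(c)(1+sD(c))^{d-1}$, and so
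$$I(c,t;h)\le\mathbb EM_t(h)^2\le C(1+tD(c))^d\|h\|^2.\tag{5}$$
Let $\|h\|_\infty\le1/2$, and let $L$ be the likelihood ratio of the picture for $(1+h)\varrho$ against $\varrho$. The Hellinger distance is bounded by the integral of the root information along $(1+\varepsilon h)\varrho$, $0\le\varepsilon\le1$. This gives
$$\mathbb E(\sqrt L-1)^2\le C(1+tD(c))^d\|h\|^2.\tag{6}$$
In (5) and (6), $C$ depends only on $d$.

### 2.3 The Likelihood of a Picture

The law of the picture is written in [10] as a sum over genealogies. We need it as a single integral over a convex set.

Almost surely the splitting hyperplanes are in general position, so the picture determines its maximal facets. Write $f'\prec f$ if $f$ *ends on* $f'$, that is, if $f'$ contains an inner $(d-2)$-face of $f$. In every history producing the picture, $f'$ is then born before $f$.

Conversely, insert the facets in any order compatible with $\prec$. By general position, a facet meeting the relative interior of $f$ ends on $f$, and so is inserted later. The relative boundary of $f$ is covered by $\partial W$ and by facets inserted earlier. Hence $f$ is a full section of one current cell, and the order is a possible history.

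A split by $f$ increases the total rate $\sum_c\lambda(c)$ by $\lambda(f)$. Integrating the density of the history over the ages $a_f=t-s_f$ shows that, with respect to a measure not depending on $t$, the picture has density
$$p_t=e^{-t\lambda(W)}\int\mathbf 1\{0<a_f<t\text{ for all }f,\ \ a_f<a_{f'}\text{ if }f'\prec f\}\;e^{-\sum_fa_f\lambda(f)}\,da.\tag{7}$$
Define the Pitman estimator
$$\hat T=\int_0^\infty tp_t\,dt\Big/\int_0^\infty p_t\,dt.$$

**Proposition 1.** *The function $t\mapsto p_t$ is positive and log-concave, and $e^{t\lambda(W)}p_t$ is nondecreasing. If $\lambda(W)$ and all $\lambda(f)$ are multiplied by factors in $[1-\delta,1+\delta]$, where $\delta<1$, then $\hat T$ is multiplied by a factor in $[(1+\delta)^{-1},(1-\delta)^{-1}]$.*

*Proof.* Positivity and monotonicity are visible in (7). Log-concavity follows from Prékopa's theorem that marginals of log-concave functions are log-concave [15].

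The set of admissible $(t,a)$ is a cone closed under coordinatewise maxima and minima, and the integrand is log-linear on it. By the FKG inequality [6], $t$ is nonnegatively correlated with every coordinate. Hence $\hat T$ is nonincreasing in $\lambda(W)$ and in each $\lambda(f)$. It is also homogeneous of degree $-1$ in these variables, which gives the last claim. $\square$

## 3 Second Order Theory for the Scores

### 3.1 Information Bounds for the Intensity

Let $d=2$ and put $\beta(u)=\int|\det(u,u')|\varrho(du')$ and $\omega=\varrho(\beta)$. The sum $\Sigma_s=\sum_f\lambda(f)$ in a window $c$ has compensator $\omega|c|s$. Hence the mean total rate is $\lambda(c)+\omega|c|s$. Taking $v$ in (4) inversely proportional to this rate gives
$$J(c,T)\le\frac{\omega|c|}{\log(1+\omega T|c|/\lambda(c))},\qquad J(c,T)\log T\le\omega|c|+\lambda(c)\quad(T\ge1).\tag{8}$$
The second inequality uses $\log(1+Tx)\ge\min(1,x)\log T$.

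Two points at distance $r$ on a line with normal $u$ lie in the same cell with probability $e^{-s\beta(u)r}$. So the variance of $\Sigma_s$ in $W$ grows at rate at most $2\omega|W|/s$, as in [17, Theorem 1]. The Cramér–Rao inequality yields
$$J(W,T)\ge\frac{\omega^2|W|^2}{2\omega|W|\log T+C}\qquad(T\ge1).\tag{9}$$

In any dimension, let $\tilde T$ be the total area of the maximal facets divided by $|W|$. Then $\tilde T-T$ is a martingale, and (2) gives
$$\mathbb E(\tilde T-T)^2\le C\int_0^T(1+s)^{1-d}ds.\tag{10}$$

### 3.2 Information Bounds for the Directional Distribution

We construct statistics that respond to changes of $\varrho$ but are insensitive to the large early facets.

Let $e$ run over the inner edges of all maximal facets. For $d=2$ these are the maximal facets themselves. Each $e$ arises by cutting an inner 2-face of a cell. Let $E_e$ be the linear plane parallel to that face, $u_e$ the normal of the facet, and $\vec e$ the direction of $e$. The plane $E_e$ is visible in the picture, because it is determined by the $d-2$ other splitting hyperplanes containing $e$.

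For a plane $E$, let $|u|_E$ be the length of the projection of $u$ onto $E$. Let $[u,u']_E$ be the area of the parallelogram spanned by the projections of $u$ and $u'$. A 2-face of area $x$ parallel to $E$ produces edge length with normal $u$ at mean rate $x|u|_E\,\varrho(du)$. Property 3 and the formula for Poisson intersection processes [16, Section 4.4] therefore give, for bounded $\psi$,
$$\mathbb E\,T^{1-d}\sum_e\ell(e)\psi(u_e,E_e)=|W|\iint\psi(u,E)\,|u|_E\,\varrho(du)\,\mathcal Q(dE).\tag{11}$$
Here $\mathcal Q$ is the image of $\frac{2^{d-2}}{(d-1)!}\nabla(u_3,\dots,u_d)\,\varrho^{\otimes(d-2)}$ under $(u_3,\dots,u_d)\mapsto\bigcap_iu_i^\perp$, and $\nabla$ is the volume of the spanned parallelepiped. For $d=2$, $\mathcal Q$ is the unit mass at $\mathbb R^2$. By scaling and ergodicity, the normalized sum in (11) converges in probability to its mean.

Put $k(u,e)=\langle u,\vec e\rangle^2|u_e|_{E_e}$, so that $k(u,e)|u_e|_{E_e}=[u,u_e]_{E_e}^2$. Define the Markov generator
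$$\hat Gh(u)=T^{1-d}\sum_e\ell(e)\,k(u,e)\big(h(u_e)-h(u)\big).\tag{12}$$
By (11), its mean is
$$Gh(u)=\int(h(u')-h(u))\,w(u,u')\,\varrho(du'),\qquad w(u,u')=|W|\int[u,u']_E^2\,\mathcal Q(dE).$$
The kernel $w$ is continuous and symmetric. It is positive for $u\ne u'$, since two independent vectors can be completed to a basis by vectors from the support of $\varrho$.

On $L^2(\varrho)$, the operator $G$ is therefore self-adjoint, and it is a compact operator minus multiplication by a function bounded away from zero. Its kernel consists of the constants. The Fredholm alternative gives
$$\mathcal E(h):=\tfrac12\iint(h(u')-h(u))^2w\,d\varrho\,d\varrho\ge\|h\|^2/C\qquad\text{if }\varrho(h)=0.\tag{13}$$

Now let $B_T(h)=T^{d-1}\varrho(\hat Gh)$. A 2-face of area $x$ parallel to $E$ contributes to the drift of $B$ the amount
$$x\iint(h(u')-h(u))\,[u,u']_E^2\,\varrho(du)\varrho(du')=0.$$
So $B$ is a martingale. Its jump at a split of $c$ is at most $C(1+N(c))^dD(c)(|h(u_f)|+\|h\|)$. By (2), its variance grows at rate at most $C\|h\|^2(1+s)^{d-3}$.

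In the plane this rate leads to a logarithm, which we remove as follows. At an inner vertex $x$, let $u_x$ be the normal of the edge that ends and $u'_x$ that of the edge passing through. Put
$$A_T(h)=\tfrac12\sum_x\big(h(u_x')-h(u_x)\big)|\det(u_x,u_x')|.$$
An edge $e$ receives endpoints from each of its two sides at rate $\ell(e)|\det(u,u_e)|\varrho(du)$. Thus $M'_T=A_T-\int_0^TB_s\,ds$ is a martingale, with variance at most $CT^2\|h\|^2$.

Set $A=0$ for $d\ge3$, and in all dimensions let $F_T=B_T-A_T/T$. In the plane, integration by parts gives $TF_T=\int_0^Ts\,dB_s-M'_T$. Consequently, for $T\ge2$,
$$\mathbb EF_T(h)=0,\qquad\mathbb EF_T(h)^2\le CT^{d-2}\|h\|^2,\qquad\mathbb EA_T(h)^2\le CT^2\log T\,\|h\|^2.\tag{14}$$

The jumps of $B$ and $M'$ are functions of $(c,H)$, homogeneous of degrees one and zero respectively. By scaling and (3), the predictable variation of the martingale ending at $T^{1-d/2}F_T(h)$ converges in $L^1$ to a constant. By (2), the expected sum of the fourth powers of its jumps tends to zero. The martingale central limit theorem shows that $T^{1-d/2}F_T(h)$ is asymptotically centered normal.

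Finally, let $\varrho(h)=0$. Keep the statistic $F_T(h)$ fixed and generate the tessellation with $(1+\varepsilon h)\varrho$. Let $w_\varepsilon$ be the corresponding symmetric kernel. Then $A_T$ still has mean zero, while (11) shows that $B_T(h)$ has mean
$$T^{d-1}\iint(h(u')-h(u))(1+\varepsilon h(u'))\,w_\varepsilon\,d\varrho\,d\varrho=\varepsilon T^{d-1}\mathcal E(h)+o(\varepsilon).$$
The Cramér–Rao inequality, together with (5), (13) and (14), proves the following.

**Proposition 2.** *If $\varrho(h)=0$ and $T\ge2$, then $\|h\|^2/C\le T^{-d}I(W,T;h)\le C\|h\|^2$.*

### 3.3 Information Asymptotics for the General Case

We treat both scores together. Let
$$\Delta_T=\sqrt{\log T}\,\sigma_{W,T}\quad(d=2)\qquad\text{or}\qquad\Delta_T=T^{-d/2}\xi_{W,T}(h)\quad(d\ge2),$$
and put $\Theta_T(W)=\mathbb E\Delta_T^2$. By (5) and (8), $\Theta_T(c)\le C(1+D(c))^d$ for all windows $c$ and all $T\ge1$.

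Fix a real $K\ge3$. For $T\ge K^2$ put
$$n=\lfloor\log T/\log K\rfloor-1,\qquad s_k=TK^{k-n-1}\quad(0\le k\le n+1).$$
Then $s_0\in[1,K)$, $s_n=T/K$ and $s_{n+1}=T$. *Stage $k$* is the interval $[s_{k-1},s_k]$, of duration $\tau_k=(K-1)s_{k-1}$.

For a cell present at the start of a stage, we evaluate its scores at the picture that grows in it during that stage. In the two cases respectively, define
$$S=\frac{\sqrt{\log T}}n\sum_{k=1}^n\ \sum_{c\in Y(s_{k-1},W)}\sigma_{c,\tau_k},\qquad S=T^{-d/2}\sum_{c\in Y(s_n,W)}\xi_{c,\tau_{n+1}}(h).$$
By property 2 the summands are martingale differences.

In the first case, let $v=1/(n\tau_k)$ on stage $k\le n$ and $v=0$ elsewhere. Then $S$ is the conditional expectation of $\sqrt{\log T}\,M_T(v)$ given the pictures at times $s_0,\dots,s_{n+1}$. In the second case it is the conditional expectation of $T^{-d/2}(M_T(h)-M_{T/K}(h))$. Hence (4) and (5) give
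$$\limsup_{T\to\infty}\big\|\mathbb E[S\mid Y(T,W)]-\Delta_T\big\|_{L^2}\le CK^{-d/2}.\tag{15}$$

Scaling gives $J(c,\tau)=s^{-2}J(sc,\tau/s)$ and $I(c,\tau;h)=I(sc,\tau/s;h)$. Apply this with $s=s_{k-1}$, use (3), and in the first case average over $k$. The sum of the conditional variances of the summands then converges in $L^1$. In particular,
$$\mathbb ES^2\to\vartheta_K|W|,\qquad\vartheta_K=\eta_K\int\Theta_{K-1}\,d\gamma,\tag{16}$$
where $\eta_K=\log K/\log(K-1)$ in the first case and $\eta_K=(1-1/K)^d$ in the second. The summands from cells meeting $\partial W$ have total variance tending to zero.

Let $\vartheta=\liminf_{K\to\infty}\vartheta_K$. Conditional expectation is a contraction, so (15) and (16) imply $\limsup_T\Theta_T(W)\le\vartheta|W|$ for *every* window. We apply this to the cells themselves. Dominated convergence gives
$$\int(\Theta_T(c)-\vartheta|c|)^+\gamma(dc)\to0.$$
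On the other hand, $\liminf_T\int(\Theta_T(c)-\vartheta|c|)\,\gamma(dc)=0$, by the definition of $\vartheta$ and because $\int|c|\,d\gamma=1$. It follows that
$$\Theta_T(c)\to\vartheta|c|\ \text{ in }L^1(\gamma),\qquad\vartheta_K\to\vartheta.\tag{17}$$

It remains to pass from typical cells to the given window. Let $\delta(W)$ be the $L^2$ distance from $S$ to the space of functions of $Y(T,W)$. By Pythagoras, (15) and (16),
$$\limsup_{T\to\infty}\big|\delta(W)^2-\vartheta_K|W|+\Theta_T(W)\big|\le CK^{-d/2}.\tag{18}$$

Take any sequence $T\to\infty$. By (17) and scaling, it has a subsequence along which $\Theta_T(c/r)\to\vartheta|c/r|$ for $\gamma$-almost every $c$ and all $r\in\mathbb N$. Fix $\varepsilon>0$. A typical realization of $Y(r)$ with $r$ large supplies non-overlapping windows $c_1,\dots,c_j\subset W$, now regarded as deterministic, such that
$$\sum_i|c_i|\ge|W|-\varepsilon,\qquad\Theta_T(c_i)\to\vartheta|c_i|$$
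along the subsequence. By (18), $\lim_K\limsup_T\delta(c_i)=0$ for each $i$.

Let $S_i$ be the version of $S$ for the process restricted to $c_i$. A cell in the interior of $c_i$ contributes the same summand to $S_i$ as to $S$. The remaining summands of $S_i$ have vanishing total variance. Orthogonality and (16) yield
$$\mathbb E\Big(S-\sum_iS_i\Big)^2\to\vartheta_K\Big(|W|-\sum_i|c_i|\Big)\le\vartheta_K\varepsilon.$$
A function of the picture in $c_i$ is a function of the picture in $W$. Therefore
$$\limsup_T\delta(W)\le\sum_i\limsup_T\delta(c_i)+\sqrt{\vartheta_K\varepsilon}.$$
Let $K\to\infty$ and then $\varepsilon\to0$. By (18), $\Theta_T(W)\to\vartheta|W|$ along the subsequence. Since the original sequence was arbitrary, this holds without restriction. Combining this with (8), (9), (15), (18) and Proposition 2, we obtain the following.

**Theorem 1.** *There are a quadratic form $\mathcal I$ and, for $d=2$, a constant $\kappa\in[1/\omega,2/\omega]$, depending only on $\varrho$, such that for every window*
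$$T^{-d}I(W,T;h)\to|W|\,\mathcal I(h),\qquad J(W,T)\log T\to|W|/\kappa\quad(d=2).$$
*If $\varrho(h)=0$, then $\|h\|^2/C\le\mathcal I(h)\le C\|h\|^2$. For both scores,*
$$\lim_{K\to\infty}\limsup_{T\to\infty}\|S-\Delta_T\|_{L^2}=0.\tag{19}$$

In particular, every square-integrable function $F$ of a planar picture satisfies
$$\operatorname{Var}F\ge(\kappa+o(1))\,|W|^{-1}(\partial_T\mathbb EF)^2\log T,$$
with $o(1)$ independent of $F$. The logarithm found in [17] is thus present for every statistic that is sensitive to the intensity.

### 3.4 Information Asymptotics for the Isotropic Case

Let $d=2$ and let $\varrho$ be uniform. Then $\beta\equiv\omega=2/\pi$, so $\pi/2\le\kappa\le\pi$. By [17], the estimators based on edge length, edge count and vertex count all have asymptotic variance $\pi|W|^{-1}\log T$. We show that this can be improved.

The acute angle $\alpha$ at which an isotropic line crosses a segment has density $\sin\alpha$ on $(0,\pi/2)$. Let $\phi$ be bounded with $\mathbb E\phi(\alpha)=0$. For a chord of a cell, or for a maximal edge, let $\Phi$ be the sum of $\phi$ over the angles at its endpoints in the interior of $W$. Define the following function of the picture:
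$$X_T=\sum_f\ell(f)\Phi(f)+\frac1\omega\sum_{c\in Y(T,W)}\int_{[c]}\Phi(c\cap H')\log\ell(c\cap H')\,\Lambda(dH').$$

Suppose a new edge crosses a chord at angle $\alpha$ and divides it into parts $\ell_1,\ell_2$. With $V=\ell_1/(\ell_1+\ell_2)$, the integrand changes by
$$\chi=\phi(\alpha)\log(\ell_1\ell_2)+\phi(\alpha_1)\log V+\phi(\alpha_2)\log(1-V).$$
Here $\alpha_1,\alpha_2$ are the angles at the old endpoints, and terms for endpoints on $\partial W$ are omitted. Crossings occur at rate $\omega$ per unit length, so the integrand has drift $-\omega\,\ell(c\cap H')\Phi(c\cap H')$. This cancels the drift of the first sum, and $X$ is a martingale.

Its jump is $\Gamma=\ell(f)\Phi(f)+\omega^{-1}\int_{[f]}\chi\,d\Lambda$. Since $\phi$ is centered, we may replace $\ell_1\ell_2$ by $\ell_1\ell_2/D(c)^2$ in this integral. So $\Gamma$ is homogeneous of degree one, and the Cauchy–Schwarz inequality gives $\int_{[c]}\Gamma^2d\Lambda\le CD(c)^3$. By (2) and (3),
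$$\mathbb EX_T^2=O(\log T),\qquad\operatorname{Cov}(X_T,\tilde T)=(C_\phi+o(1))\log T,\qquad C_\phi=\iint\Gamma\,\ell(f)\,d\Lambda\,d\gamma.$$

The term $\ell(f)\Phi(f)$ contributes nothing to $C_\phi$, because along a transect of a Poisson line process the angles are independent of the positions. Hence $C_\phi=\mathbb E[\mu\chi]$. In this expectation two chords of the Poisson zero cell are drawn through the origin at angle $\alpha$. The first has parts $\ell_1,\ell_2$ and the second has length $\mu$. We rescale so that $\ell_1,\ell_2$ are standard exponential, which does not affect the sign of $C_\phi$.

Take $\phi=\mathbf 1\{\alpha<\varepsilon\}/\mathbb P(\alpha<\varepsilon)-1$ and let $\varepsilon\to0$. Given $\alpha<\varepsilon$, the length $\mu$ tends to $\ell_1+\ell_2$. By the Mecke formula, conditioning on $\alpha_1<\varepsilon$ amounts to adding a line that meets the first chord at distance $x$ from the origin at an angle below $\varepsilon$, and integrating over $x\in(0,\ell_1)$. In the limit this line removes one of the two parts of the second chord, each with probability $1/2$. Moreover,
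$$\int_0^{\ell_1}\log\frac x{x+\ell_2}\,dx=-\Psi,\qquad\Psi:=-\ell_1\log V-\ell_2\log(1-V).$$
Using $\operatorname{Cov}(\ell_1,\log\ell_1)=1$ and dominated convergence, we get
$$C_\phi\to\big\{2-\operatorname{Cov}(\mu,\log\ell_1\ell_2)\big\}+\mathbb E[\mu U],\qquad U=-\log(V(1-V))-\Psi.$$

The first term is nonnegative. Indeed, two half-chords at angle $\theta$ exceed $x$ and $y$ with probability $e^{-P/2}$, where $P$ is the perimeter of the triangle spanned. By Hoeffding's covariance formula, the covariance of one half-chord with the logarithm of the other is
$$\int_0^1\frac{1-\rho^2}{(1+\rho)^2}\,\frac{dz}z,\qquad\rho^2=1-2z(1-z)(1+\cos\theta).$$
Since $\rho\ge|1-2z|$, this is at most $(1+\cos\theta)/2$ times its value $1$ at $\theta=0$. Summing over the four pairs of half-chords gives at most $2$.

For the second term, $V$ is uniform and independent of $\ell_1+\ell_2$. Elementary integration gives $\mathbb EU=1$ and
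$$\operatorname{Var}\log(V(1-V))=\operatorname{Var}\Psi=4-\frac{\pi^2}3,\qquad\operatorname{Cov}(\log(V(1-V)),\Psi)=\frac{\pi^2}3-3.$$
Thus $\operatorname{Var}U=2$. As $\mathbb E\mu=\operatorname{Var}\mu=2$, Cauchy–Schwarz gives $\mathbb E[\mu U]\ge0$, with equality only if $\mu=3-U$. Equality is impossible, since $U$ is unbounded above.

Hence $C_\phi>0$ for some $\phi$. For small $b>0$, the unbiased estimator $\tilde T-bX_T$ has asymptotic variance strictly below $\pi|W|^{-1}\log T$. The Cramér–Rao inequality and Theorem 1 now give:

**Corollary 1.** *For the isotropic planar STIT tessellation, $\pi/2\le\kappa<\pi$. The estimators based on edge length, edge count or vertex count have asymptotic efficiency $\kappa/\pi\in[1/2,1)$.*

## 4 Limit Experiments

Fix $a\in\mathbb R$ and $h$ with $\varrho(h)=0$. Put
$$\varrho_T=(1+T^{-d/2}h)\varrho,\qquad\Delta_T^0=\sqrt{\log T}\,\sigma_{W,T},\qquad\Delta_T^h=T^{-d/2}\xi_{W,T}(h).$$
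Likelihood ratios are evaluated at $Y(T,W)$, on the probability space of the whole process with directional distribution $\varrho$. The main result is the following.

**Theorem 2.** *Let $T\to\infty$.*

*(i) If $d=2$, then*
$$\log\frac{dP_{T+a\sqrt{\log T},\,\varrho_T}}{dP_{T,\varrho}}=a\Delta_T^0+\Delta_T^h-\frac{|W|}2\Big(\frac{a^2}\kappa+\mathcal I(h)\Big)+o_P(1).$$
*The pair $(\Delta_T^0,\Delta_T^h)$ converges in law to independent centered normal variables with variances $|W|/\kappa$ and $|W|\mathcal I(h)$.*

*(ii) If $d\ge3$, there is a positive, integrable, log-concave random function $Z$ on $\mathbb R$, with $\mathbb EZ(a)=1$, such that*
$$\frac{dP_{T+a,\,\varrho_T}}{dP_{T,\varrho}}=Z(a)\exp\Big(\Delta_T^h-\frac{|W|}2\mathcal I(h)\Big)+o_P(1).$$
*Here $\Delta_T^h$ is asymptotically centered normal with variance $|W|\mathcal I(h)$, and asymptotically independent of $Z$. Almost surely $Z(a)\ge e^{-a\lambda(W)}$ for all $a\ge0$. In particular, the limit experiment for the intensity is neither Gaussian nor mixed Gaussian.*

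The difference between the parameters has a simple explanation.

- A change of intensity can be produced by delaying or advancing the construction at any stage, and the observer cannot tell when this happened. In the plane every logarithmic time scale hides about the same amount of delay, which yields $\log T$ and a Gaussian law. For $d\ge3$ the first few splits dominate, and their exponential waiting times survive in the limit.
- A change of $\varrho$ also affects the last stage, which involves about $T^d$ cells. Proposition 2 shows that earlier fluctuations cannot imitate it.

**Proof of Theorem 2.** We use the stages of Section 3.3 and write $S^0,S^h$ for the two versions of $S$.

*Step 1: an augmented experiment.* Let $d=2$, and suppose that the pictures at all times $s_0,\dots,s_{n+1}$ are observed. Under the alternative, multiply the rates in stage $k\le n$ by $1+\varepsilon_k$, where $\varepsilon_k=a\sqrt{\log T}/(n\tau_k)$. In stage $n+1$ multiply them by $1+\varepsilon_{n+1}h$, where $\varepsilon_{n+1}=T^{-d/2}$.

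The final picture then has law $P_{T+a\sqrt{\log T},\varrho_T}$, except that $\varrho$ replaces $\varrho_T$ before the last stage. By (6) and the Markov property, this causes an error of at most $CK^{-d/2}+o(1)$ in total variation.

By property 2, the augmented likelihood ratio is a product $L=\prod_iL_i$ over pairs $i=(k,c)$ of stages and cells. Let $V_i=2(\sqrt{L_i}-1)$. Let $\zeta_i$ be the linear term of $L_i$, namely $\varepsilon_k\xi_{c,\tau_k}(1)$ or $\varepsilon_{n+1}\xi_{c,\tau_{n+1}}(h)$. Then $\sum_i\zeta_i=aS^0+S^h$.

Rescale stage $k$ by $s_{k-1}$, so that its duration is $K-1$. For a rescaled cell $c$ and fixed $\epsilon>0$, consider
$$r(c,\varepsilon_k)=\varepsilon_k^{-2}\,\mathbb E\big[(V_i-\zeta_i)^2+\zeta_i^2\mathbf 1\{|\zeta_i|>\epsilon\}\,\big|\,c\big].$$
By $L^2$ differentiability, this tends to zero with $\varepsilon_k$. By (5) and (6), it is at most $C_K(1+D(c))^d$. The interior cells of stage $k$ contribute at most $s_{k-1}^d|W|\int r(c,\varepsilon_k)\,d\gamma$ to the expected sum of $r$, and the boundary cells contribute $O(s_{k-1}^{d-1})$. For fixed $K$,
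$$\max_k|\varepsilon_k|\to0,\qquad\sum_k\varepsilon_k^2s_{k-1}^d=O(1),\qquad\sum_k\varepsilon_k^2s_{k-1}^{d-1}\to0.$$
Dominated convergence therefore gives $\mathbb E\sum_i(V_i-\zeta_i)^2\to0$ and the Lindeberg condition for $(\zeta_i)$.

By Section 3.3, the sum of the conditional variances of the $\zeta_i$ converges in $L^1$ to a constant $\varsigma_K^2$. As $K\to\infty$,
$$\varsigma_K^2\to\varsigma^2:=|W|\big(a^2/\kappa+\mathcal I(h)\big).$$
The martingale central limit theorem [3, Theorem 2.23 and Corollary 3.1] gives $\sum\zeta_i\Rightarrow N(0,\varsigma_K^2)$. It also gives $\sum V_i^2\to\varsigma_K^2$ and $\max|V_i|\to0$ in probability.

Each $L_i$ has conditional mean one, so the conditional mean of $V_i$ is $-\frac14$ times that of $V_i^2$. Hence $\sum V_i=\sum\zeta_i-\varsigma_K^2/4+o_P(1)$. Expanding $\log L_i=2\log(1+V_i/2)$, we obtain
$$\log L=aS^0+S^h-\varsigma_K^2/2+o_P(1).\tag{20}$$

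*Step 2: removing the additional observations.* Let $K=K(T)\to\infty$ sufficiently slowly. By (19) and (20), $L-L'\to0$ in probability, where
$$L'=\exp\big(a\Delta_T^0+\Delta_T^h-\varsigma^2/2\big)$$
depends only on the final picture. The variables $L$ have mean one and converge in law to a variable of mean one, so they are uniformly integrable. Therefore
$$\lim_{b\to\infty}\limsup_{T\to\infty}\mathbb E\,|L-\min(L',b)|=0.$$
Conditioning on $Y(T,W)$ shows that $\mathbb E[L\mid Y(T,W)]-L'\to0$ in probability. The total variation error from Step 1 now vanishes, and the expansion in (i) follows. Joint normality follows by the Cramér–Wold device.

*Step 3: the function $Z$.* Let $d\ge3$ and $Z_T(a)=p_{T+a}/p_T$, evaluated at $Y(T,W)$. By the Markov property and time homogeneity, $Z_T(a)$ is the density of the law of $(Y(s+a,W))_{s\ge T}$ with respect to that of $(Y(s,W))_{s\ge T}$. Thus it is a reverse martingale in $T$. It converges almost surely and in $L^1$ to a variable $Z(a)$ of mean one.

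We have
$$\mathbb P(Z_T(a)<\epsilon)=\mathbb E\big[Z_{T+a}(-a);\ Z_{T+a}(-a)>1/\epsilon\big],$$
so uniform integrability gives $Z(a)>0$. By Proposition 1, the convergence is almost surely locally uniform in $a$, the limit is log-concave, and $Z(a)\ge e^{-a\lambda(W)}$ for $a\ge0$.

Test $T$ against $T+a$ by means of $\tilde T$. By (10) and Chebyshev's inequality, both error probabilities are at most $C/a^2$. Hence $\mathbb E\sqrt{Z_T(a)}\le C/|a|$, and by Fatou's lemma the same holds for $Z$. Thus $Z(a)\to0$ in probability as $|a|\to\infty$. Log-concavity then forces exponential decay, so $Z$ is integrable.

*Step 4: joint convergence for $d\ge3$.* Observe the pictures at times $T/K$ and $T$. Under the alternative, lengthen the initial period by $a$ and use $\varrho_T$ in the last stage. The likelihood ratio is $Z_{T/K}(a)$ times that of the last stage.

Step 1 applies to the last stage conditionally on the past. Its likelihood ratio therefore satisfies (20) with $a=0$, and $S^h$ is asymptotically normal and independent of the past. Let $K\to\infty$ slowly, with $T/K\to\infty$. Then $Z_{T/K}$ and $Z_T$ both converge to $Z$. Step 2, with $L'=Z_T(a)\exp(\Delta_T^h-|W|\mathcal I(h)/2)$, completes the proof. $\square$

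## 5 Optimal Estimation

### 5.1 Estimation of the Directional Distribution

With $\hat G$ and $A_T$ as in Section 3.2, define $\hat\varrho$ as the signed measure solving
$$\hat\varrho(1)=1,\qquad\hat\varrho(\hat Gh)=T^{1-d}A_T(h)/\tilde T\quad\text{for all }h.\tag{21}$$
The factor $T^{1-d}$ cancels, so $\hat\varrho$ depends only on the picture. For $d\ge3$, it is the invariant distribution of the Markov chain with generator $\hat G$. Let $\mathcal B$ be the class of 1-Lipschitz functions on $\mathbb U$ bounded by one.

**Theorem 3.** *With probability tending to one, (21) has a unique solution. For every $g$, the variable $T^{d/2}(\hat\varrho(g)-\varrho(g))$ is asymptotically centered normal. Moreover,*
$$\sup_{g\in\mathcal B}|\hat\varrho(g)-\varrho(g)|=\begin{cases}O_P(T^{-1}),&d=2,\\O_P(T^{-d/(d-1)}\log T),&d\ge3.\end{cases}\tag{22}$$
*If $g$ is not $\varrho$-almost everywhere constant, no estimator of $\varrho(g)$ has error $o_P(T^{-d/2})$ under both $\varrho$ and $(1+T^{-d/2}(g-\varrho(g)))\varrho$.*

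**Proof of Theorem 3.** The last claim follows from the contiguity given by Theorem 2, since the two values to be estimated differ by $T^{-d/2}\|g-\varrho(g)\|^2$.

Let $\mathcal V$ be the finite-dimensional space of quadratic forms on $\mathbb U$. It contains the constants. Write
$$\hat Gh=\hat Qh-\hat mh,\qquad\hat Qh(u)=T^{1-d}\sum_e\ell(e)k(u,e)h(u_e),\qquad\hat m=\hat Q1.$$
The operator $\hat Q$ takes values in $\mathcal V$. Write $Gh=Qh-mh$ in the same way, where $m>0$. By Section 3.2, $\hat Qh\to Qh$ in probability for every $h$.

When $\hat m>0$, the solutions $(h,z)$ of $\hat Gh=g-z$ with $z\in\mathbb R$ are given by $h=(q-g)/\hat m$, where $q\in\mathcal V$ satisfies
$$\hat Q(q/\hat m)-q+z=\hat Q(g/\hat m).\tag{23}$$
The left side is a linear map $\mathcal V\times\mathbb R\to\mathcal V$. It converges in probability to $(q,z)\mapsto G(q/m)+z$.

If $G(q/m)+z=0$, integration against $\varrho$ gives $z=0$. Then (13) shows that $q/m$ is constant almost everywhere, so $q=Q(q/m)$ is a multiple of $m$. The limit map thus has a one-dimensional kernel and is onto.

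Consequently, with probability tending to one, (23) is solvable for every $g$, the number $z$ is unique, and $h$ is unique up to an additive constant. The solution of minimal norm is bounded by $C\|g\|_\infty$, and it converges in probability for fixed $g$. Denote the resulting $h$ by $\hat h_g$ and its deterministic limit by $h_g$.

Since $A_T(1)=0$, equation (21) has the unique solution
$$\hat\varrho(g)=z+T^{1-d}A_T(\hat h_g)/\tilde T.$$
This is a signed measure on the observed directions. Its total variation is $O_P(1)$, since the planar vertex count is $O_P(T^2)$. Integrating $\hat G\hat h_g=g-z$ against $\varrho$ gives
$$\hat\varrho(g)-\varrho(g)=-T^{1-d}\big\{F_T(\hat h_g)+(1/T-1/\tilde T)A_T(\hat h_g)\big\}.\tag{24}$$

The function $\hat h_g$ is random only through finitely many parameters. Let $\mathcal N\subset\mathcal V$ be a closed ball around $m$ consisting of positive forms, and define the seminorm
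$$F^*(g)=\sup_{m'\in\mathcal N}\Big(T^{1-d/2}|F_T(g/m')|+\frac{|A_T(g/m')|}{T\sqrt{\log T}}\Big).$$
The Sobolev inequality on $\mathcal N$ bounds the squared supremum by the integrals of finitely many squared $m'$-derivatives. Each derivative is $F_T$ or $A_T$ applied to $g$ times a bounded function. Thus (14) gives $\mathbb EF^*(g)^2\le C\|g\|^2$. The same argument bounds the first derivatives in $m'$.

In the plane, $1/T-1/\tilde T=O_P(T^{-2}\sqrt{\log T})$ by (10). It follows from (24) that
$$\hat\varrho(g)-\varrho(g)=-T^{1-d}F_T(h_g)+o_P(T^{-d/2}).$$
Asymptotic normality now follows from Section 3.2.

Let $(q_i)$ be a basis of $\mathcal V$. With probability tending to one, (24) also gives, simultaneously for all $g$,
$$|\hat\varrho(g)-\varrho(g)|\le CT^{-d/2}\Big(F^*(g)+\|g\|_\infty\sum_iF^*(q_i)\Big).$$
Choose nested partitions $\mathcal U_j$ of $\mathbb U$ into at most $C2^{j(d-1)}$ sets of diameter at most $C2^{-j}$. Each $g\in\mathcal B$ can be written as
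$$g=\sum_{j\le j_0}\sum_{U\in\mathcal U_j}g_U\mathbf 1_U+g',\qquad|g_U|\le C2^{-j},\quad\|g'\|_\infty\le C2^{-j_0}.$$
We have $\mathbb E\sum_{U\in\mathcal U_j}F^*(\mathbf 1_U)\le C2^{j(d-1)/2}$. Bounding the contribution of $g'$ by total variation, the supremum in (22) is
$$O_P\Big(T^{-d/2}\sum_{j\le j_0}2^{j(d-3)/2}+2^{-j_0}\Big).$$
Taking $2^{j_0}$ of order $T^{d/(d-1)}$ proves (22). $\square$

### 5.2 Estimation of the Intensity

Let $\hat T^*$ be the Pitman estimator of Section 2.3, computed with $\hat\varrho(b_c)$ in place of $\lambda(c)$. It depends only on the picture.

For $d=2$, put $r_T=\sqrt{\log T}$ and let $\zeta$ have law $N(0,\kappa/|W|)$. For $d\ge3$, put $r_T=1$ and $\zeta=\int aZ(a)\,da/\int Z(a)\,da$.

**Theorem 4.** *Both $(\hat T-T)/r_T$ and $(\hat T^*-T)/r_T$ converge in law to $\zeta$, and $0<\mathbb E\zeta^2<\infty$. For $d=2$, the maximum likelihood estimator with known $\varrho$ has the same limit. Every estimator $\check T$, even one that uses $\varrho$, satisfies*
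$$\lim_{b\to\infty}\liminf_{T\to\infty}\sup_{|a|\le b}\ \mathbb E_{T+ar_T}\Big(\frac{\check T-T-ar_T}{r_T}\Big)^2\ge\mathbb E\zeta^2.\tag{25}$$
*If $d\ge3$ and $\check T-T$ converges in law as $T\to\infty$, then the limit is neither normal nor degenerate.*

**Proof of Theorem 4.** By Theorem 2, the log-concave functions $a\mapsto p_{T+ar_T}/p_T$ converge in finite-dimensional distributions to a positive integrable function $Z$. In the plane,
$$Z(a)=\exp\big(a\Delta-a^2|W|/(2\kappa)\big),\qquad\Delta\sim N(0,|W|/\kappa).$$
For log-concave functions, pointwise convergence to such a limit implies locally uniform convergence and, eventually, a common exponential majorant. Using Skorokhod representation, we conclude that the normalized first moments converge in law, both over $\mathbb R$ and over bounded intervals. In the plane the maximizers converge as well. This proves the claims for $\hat T$ and for the maximum likelihood estimator.

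For every compact convex $c$ with $D(c)>0$, the function $b_c/D(c)$ belongs to $\mathcal B$. By (1) and (22), the ratio $\hat\varrho(b_c)/\lambda(c)$ equals $1+o_P(r_T/T)$, uniformly in $c$. Proposition 1 gives $\hat T^*-\hat T=o_P(r_T)$.

For (25), bound the supremum from below by the Bayes risk for the uniform prior on $a\in[-b,b]$. Under the parameter $T+ar_T$, the normalized error of the posterior mean converges in law to $\zeta_{-b-a,\,b-a}$, where
$$\zeta_{x,y}=\int_x^yzZ(z)\,dz\Big/\int_x^yZ(z)\,dz.$$
By Fatou's lemma, the lower limit of the Bayes risk is at least
$$\frac12\int_{-1}^1\mathbb E\,\zeta^2_{-b(1+\theta),\,b(1-\theta)}\,d\theta.$$
A second application of Fatou's lemma, as $b\to\infty$, gives (25). Taking $\check T=\tilde T$ and using (10) shows that $\mathbb E\zeta^2<\infty$.

Finally, let $d\ge3$ and suppose that $\check T-T\Rightarrow\zeta'$. Proposition 1 gives $P_{T+a,\varrho}\ge e^{-a\lambda(W)}P_{T,\varrho}$ for $a\ge0$. Hence, at continuity points,
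$$\mathbb P(\zeta'\le x-a)\ge e^{-a\lambda(W)}\,\mathbb P(\zeta'\le x).$$
The left tail of $\zeta'$ is therefore at least exponential, which excludes normal and degenerate laws. This extends the non-Gaussian tail behaviour found in [19] for the surface area to every such estimator. Taking $\check T=\hat T$ gives $\mathbb E\zeta^2>0$. $\square$

**Remark.** The constant $\kappa$ and the form $\mathcal I$ are characterized by the limits in Theorem 1, and we have no closed formulas for them. The estimator $\hat\varrho$ attains the optimal rate, but we do not claim that its asymptotic variance is minimal.

## References

[1] Adamczyk-Chauvat, K.; Kassa, M.; Papaïx, J.; Kiêu, K.; Stoica, R.S. (2024). Statistical inference for random T-tessellations models. Application to agricultural landscape modeling. *Ann. Inst. Statist. Math.* **76**.

[2] Gloter, A.; Gobet, E. (2008). LAMN property for hidden processes: the case of integrated diffusions. *Ann. Inst. H. Poincaré Probab. Statist.* **44**, 104–128.

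[3] Hall, P.; Heyde, C.C. (1980). *Martingale Limit Theory and Its Application.* Academic Press.

[4] Hug, D.; Schneider, R. (2024). *Poisson Hyperplane Tessellations.* Springer.

[5] Ibragimov, I.A.; Has'minskii, R.Z. (1981). *Statistical Estimation: Asymptotic Theory.* Springer.

[6] Karlin, S.; Rinott, Y. (1980). Classes of orderings of measures and related correlation inequalities I. *J. Multivariate Anal.* **10**, 467–498.

[7] Lachièze-Rey, R. (2011). Mixing properties for STIT tessellations. *Adv. Appl. Probab.* **43**, 40–48.

[8] Le Cam, L.; Yang, G.L. (1988). On the preservation of local asymptotic normality under information loss. *Ann. Statist.* **16**, 483–520.

[9] León, R.; Nagel, W.; Ohser, J.; Arscott, S. (2020). Modeling crack patterns by modified STIT tessellations. *Image Anal. Stereol.* **39**, 33–46.

[10] Martínez, S.; Nagel, W. (2014). STIT process and trees. arXiv:1411.3189.

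[11] Martínez, S.; Nagel, W. (2016). STIT tessellations – ergodic limit theorems and bounds for the speed of convergence. arXiv:1609.01138.

[12] Nagel, W.; Weiß, V. (2005). Crack STIT tessellations: characterization of stationary random tessellations stable with respect to iteration. *Adv. Appl. Probab.* **37**, 859–883.

[13] Negahban, S.; Oh, S.; Shah, D. (2017). Rank centrality: ranking from pairwise comparisons. *Oper. Res.* **65**, 266–287.

[14] O'Reilly, E.; Tran, N.M. (2021). Minimax rates for high-dimensional random tessellation forests. arXiv:2109.10541.

[15] Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* **34**, 335–343.

[16] Schneider, R.; Weil, W. (2008). *Stochastic and Integral Geometry.* Springer.

[17] Schreiber, T.; Thäle, C. (2010). Second-order properties and central limit theory for the vertex process of iteration infinitely divisible and iteration stable random tessellations in the plane. *Adv. Appl. Probab.* **42**, 913–935.

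[18] Schreiber, T.; Thäle, C. (2013). Geometry of iteration stable tessellations: connection with Poisson hyperplanes. *Bernoulli* **19**, 1637–1654.

[19] Schreiber, T.; Thäle, C. (2013). Limit theorems for iteration stable tessellations. *Ann. Probab.* **41**, 2261–2278.

[20] Stam, A.J. (1959). Some inequalities satisfied by the quantities of information of Fisher and Shannon. *Information and Control* **2**, 101–112.

[21] van der Vaart, A.W. (1998). *Asymptotic Statistics.* Cambridge University Press.

[22] Vardi, Y. (1985). Empirical distributions in selection bias models. *Ann. Statist.* **13**, 178–203.
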